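# A short proof of Bethuel's counterexample to the weak density of smooth maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuel proved that smooth maps are not sequentially weakly dense in $W^{1,3}(M,\mathbb S^2)$ when $\dim M\ge4$. We give a short, self-contained proof with an explicit counterexample. It rests on one inequality for smooth closed 2-forms $F$ with $F\wedge F=0$. It uses no Hopf invariant, bubbling analysis or theory of branched transport.

## 1. Introduction

**Theorem 1** (Bethuel). *Let $M$ be a Riemannian manifold of dimension $m\ge4$, possibly with boundary, and let $b\in\mathbb S^2$. There is a map $\mathcal U:M\to\mathbb S^2$ such that*

1. *$\mathcal U-b$ belongs to $W^{1,3}(M,\mathbb R^3)$ and has compact support in the interior of $M$;*
2. *no sequence in $C^\infty(M,\mathbb S^2)$ converges weakly to $\mathcal U$ in $W^{1,3}_{\rm loc}$.*

This contains both Theorem 3 of [1] (failure of sequential weak density on every such $M$) and Theorem 4 of [1] (a counterexample on the ball $\mathbb B^4$ with constant boundary values).

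### Previous proofs

Bethuel [1] unlinks two bundles of curves to construct maps of energy $O(k^3)$ with a grid of $k^4$ Hopf singularities of the same sign. A theorem of Hardt and Rivière [6] bounds the energy of smooth approximations from below by a branched transport cost. Bethuel shows that this cost is at least $ck^3\log k$, using the structure of optimal graphs and an induction on scales.

The simplest earlier proof that I know is by Detaille and Van Schaftingen [4], who also treat $W^{1,4n-1}(M,\mathbb S^{2n})$. They replace Bethuel's construction by a periodic map built from a Whitehead product. Their lower bound still passes through the Hopf invariant and an analysis of bubbling. A nonlinear uniform boundedness principle then gives the counterexample. For a recent characterization of the weak closure and an account of the problem, see Canevari and Orlandi [3].

### What is new

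Write $Q_r=[0,r]^4$. We identify forms on $\mathbb R^4$ with their coefficient vectors and use the Euclidean norm. For a 4-form, $\eta\ge dx$ means that its coefficient is at least $1$. The letters $c,C$ denote positive absolute constants. For a form $F$, put
$$\bar F(x)=\int_{Q_1}F(x+h)\,dh .$$

The new ingredient is the following inequality, with its direct proof.

**Proposition 2.** *Let $k\ge1$ be an integer. Let $F$ be a smooth 2-form on $Q_{2k+1}$ with $dF=0$ and $F\wedge F=0$. If $\bar F\wedge\bar F\ge dx$ on $Q_{2k}$, then*
$$\int_{Q_{2k+1}}|F|^{3/2}\ge c\,k^4\log k .$$

We apply it to the pullback of the area form by a single smooth map. The hypothesis on $\bar F$ involves only averages, so it can be read off from weak convergence. We therefore never have to describe how an approximating sequence concentrates. The logarithm comes from averaging Stokes' formula over cubes of all sizes and positions. The only topology used is the degree of a map from a 2-torus to $\mathbb S^2$.

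Several ideas are borrowed.

* The periodic map in Section 3 is that of [4].
* Estimate (3) is a local analogue of Rivière's estimate for the Hopf invariant [7].
* Lemma 3 plays the role of [1, Theorem A.1], which is related to the non-irrigability theorem of Devillanova and Solimini [5]. Its proof is different.
* Smoothing pulled-back forms to exploit a vanishing product is also a method of Berdnikov, Guth and Manin [2].
* The use of reflections, rescaled copies and rotation in Section 4 follows [1].

### Tools

Besides basic facts on Sobolev spaces, we use two textbook inequalities [8, Chapters I and V].

**(M)** For $g\in L^{3/2}(\mathbb R^4)$ and $1\le i\le4$, the function $M_ig(x)=\sup_{t>0}\int_0^1|g(x+tse_i)|\,ds$ satisfies $\|M_ig\|_{3/2}\le C\|g\|_{3/2}$. This is the one-dimensional maximal theorem, applied on each line parallel to $e_i$.

**(HLS)** Convolution with $|y|^{-2}$ is bounded from $L^{3/2}(\mathbb R^3)$ to $L^3(\mathbb R^3)$. This is the Hardy–Littlewood–Sobolev inequality.

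## 2. Proof of Proposition 2

Let $P_i=\{x\in Q_1:x_i=0\}$ for $1\le i\le4$. Functions on translates and dilates of these faces are integrated with respect to three-dimensional measure.

**Lemma 3.** *Let $J$ be a smooth 3-form on $Q_{2k}$ with $dJ\ge dx$. For $z\in\mathbb R^4$, put $\phi_i(z)=\int_{(z+P_i)\cap Q_{2k}}|J|$. Then*
$$k^4\log k\le 6\sum_{i=1}^4\int_{\mathbb R^4}\phi_i^{3/4}.$$

*Proof.* Fix $R\in\{1,\dots,k\}$. The boundary of $Q_R$ is tiled by unit faces $z+P_i$, where for each $i$ the point $z$ runs over a set $Z_i$ of $2R^3$ lattice points. For $x\in Q_k$, Stokes' formula on $x+Q_R$ gives
$$R^4\le\sum_i\sum_{z\in Z_i}\phi_i(x+z).$$
This remains true when each term is replaced by its minimum with $R^4$: either no term changes, or one of the new terms equals $R^4$. Make this replacement, integrate over $x\in Q_k$, and divide by $R^5$. The result is
$$\frac{k^4}{R}\le2\sum_i\int_{\mathbb R^4}\min\Big(\frac{\phi_i}{R^2},\,R^2\Big).\tag{1}$$
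For every $s\ge0$,
$$\sum_{R\ge1}\min\Big(\frac{s^4}{R^2},\,R^2\Big)\le\sum_{1\le R\le s}R^2+s^4\sum_{R>s}\frac1{R^2}\le s^3+2s^3 .$$
Sum (1) over $R=1,\dots,k$ and apply this bound with $s=\phi_i^{1/4}$. ∎

*Proof of Proposition 2.* We construct a primitive $J$ of $\bar F\wedge\bar F$ and bound its functions $\phi_i$.

**The primitive.** On $Q_{2k}$ define
$$A(x)=\int_{Q_1}\int_0^1\iota_hF(x+th)\,dt\,dh,\qquad J=A\wedge(\bar F+F),$$
where $\iota_h$ is contraction with the constant vector $h$. Since $F$ is closed, Cartan's formula gives $d[\iota_hF(\cdot+th)]=\partial_t[F(\cdot+th)]$. Hence $dA=\bar F-F$. Since $\bar F+F$ is closed and $F\wedge F=0$,
$$dJ=(\bar F-F)\wedge(\bar F+F)=\bar F\wedge\bar F\ge dx .$$
So Lemma 3 applies to $J$.

**The estimate on a face.** Let $g=|F|$ on $Q_{2k+1}$ and $g=0$ elsewhere. Fix $i$ and put $G=M_ig$. For $x\in Q_{2k}$ we have $|F(x)|\le G(x)$. Integrating first in $h_i$, we also have
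$$\int_{Q_1}g(x+th)\,dh\le\int_{P_i}G(x+ty)\,dy=t^{-3}\int_{tP_i}G(x+y)\,dy\qquad(0<t\le1).$$
Take $t=1$ to bound $\bar F$. To bound $A$, integrate in $t$ and note that $y\in tP_i$ forces $t\ge|y|/\sqrt3$. This gives
$$|\bar F(x)|\le\int_{P_i}G(x+y)\,dy,\qquad |A(x)|\le C\int_{P_i}\frac{G(x+y)}{|y|^2}\,dy.\tag{2}$$

Fix $z\in\mathbb R^4$, and put $S=(z+P_i)\cap Q_{2k}$ and $N=\|G\|_{L^{3/2}(z+2P_i)}$. For $x\in S$, the integrals in (2) involve only the values of $G$ on $z+2P_i$. Minkowski's inequality and (HLS) therefore give
$$\|\bar F+F\|_{L^{3/2}(S)}\le2N,\qquad\|A\|_{L^3(S)}\le CN .$$
By Hölder's inequality, $\phi_i(z)\le CN^2$, that is,
$$\phi_i(z)^{3/4}\le C\int_{2P_i}G(z+y)^{3/2}\,dy.\tag{3}$$
Integrating over $z$ and using (M), we obtain
$$\int_{\mathbb R^4}\phi_i^{3/4}\le C\int_{\mathbb R^4}G^{3/2}\le C\int_{Q_{2k+1}}|F|^{3/2}.$$
Lemma 3 completes the proof. ∎

## 3. A periodic map

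Let
$$\omega=\tfrac1{4\pi}(y_1\,dy_2\wedge dy_3+y_2\,dy_3\wedge dy_1+y_3\,dy_1\wedge dy_2)$$
be the normalized area form of $\mathbb S^2$. Fix a smooth map $f:\mathbb R^2/\mathbb Z^2\to\mathbb S^2$ of degree one that equals $b$ whenever one of the two coordinates is an integer.

Let $X$ be the set of points of $\mathbb R^4$ with at least one integer coordinate. It is the union of the boundaries of the unit lattice cubes. Define
$$u(x)=f(x_1,x_2)+f(x_3,x_4)-b\qquad(x\in X).\tag{4}$$
At least one of the first two terms equals $b$, so $u(x)\in\mathbb S^2$. Extend $u$ to each lattice cube so that it is constant along rays from the centre.

The map $u:\mathbb R^4\to\mathbb S^2$ is $\mathbb Z^4$-periodic. It is locally Lipschitz off the set $\Sigma$ of centres, and $|Du|\le C/\operatorname{dist}(\cdot,\Sigma)$. Since $3<4$, it belongs to $W^{1,3}_{\rm loc}$. We claim that
$$\overline{u^*\omega}=\sigma:=dx_1\wedge dx_2+dx_3\wedge dx_4 .\tag{5}$$

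Fix $i<j$. For $a\in[0,1]^2$, let $T_a\subset\mathbb R^4/\mathbb Z^4$ be the 2-torus with coordinates $x_i,x_j$ on which the other two coordinates equal $a$. By periodicity and Fubini's theorem, the coefficient of $dx_i\wedge dx_j$ in $\overline{u^*\omega}$ is the mean over $a$ of $\int_{T_a}u^*\omega$.

For $a\ne(\frac12,\frac12)$, this integral is the degree of the Lipschitz map $u|_{T_a}$. By homotopy invariance, it equals the degree of $u|_{T_0}$. By (4), $u|_{T_0}$ is $f$ if $(i,j)$ is $(1,2)$ or $(3,4)$, and is constant otherwise. This proves (5).

**Lemma 4.** *Let $L\ge5$ be an odd integer. If smooth maps $v_n:Q_L\to\mathbb S^2$ converge weakly to $u$ in $W^{1,3}(Q_L)$, then*
$$\liminf_{n\to\infty}\int_{Q_L}|Dv_n|^3\ge c\,L^4\log L .$$

*Proof.* Write $L=2k+1$ and $F_n=v_n^*\omega$. Then $|F_n|\le C|Dv_n|^2$. Since $\mathbb S^2$ is two-dimensional, $dF_n=0$ and $F_n\wedge F_n=0$.

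We recall the standard proof that $F_n\rightharpoonup u^*\omega$ in $L^{3/2}$. By Rellich's theorem, $v_n\to u$ in $L^3$. With superscripts denoting components, it follows that
$$dv_n^2\wedge dv_n^3=d(v_n^2\,dv_n^3)\longrightarrow d(u^2\,du^3)=du^2\wedge du^3$$
in distributions. These forms are bounded in $L^{3/2}$, so they converge weakly there. The same holds after multiplication by $v_n^1$, which is uniformly bounded and converges in $L^3$. The other two terms of $\omega$ are treated in the same way.

By (5), $\bar F_n\to\sigma$ pointwise on $Q_{2k}$. The convergence is uniform, because Hölder's inequality gives the equicontinuity estimate
$$|\bar F_n(x)-\bar F_n(y)|\le C|x-y|^{1/3}\|F_n\|_{3/2}.$$
Since $\sigma\wedge\sigma=2\,dx$, we have $\bar F_n\wedge\bar F_n\ge dx$ on $Q_{2k}$ for all large $n$. Now apply Proposition 2. ∎

## 4. Proof of Theorem 1

**Step 1: making the map constant outside a ball.** Let $\tau(s)=\max(1-|s-1|,0)$. Fix a smooth function $\chi$ that equals $1$ on $Q_2$ and has compact support in the ball $B(0,5)\subset\mathbb R^4$. For an integer $L\ge1$, put
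$$\Phi(x)=\chi(x)\big(\tau(x_1),\dots,\tau(x_4)\big),\qquad w_L(x)=u(L\Phi(x)).$$

The Lipschitz map $\Phi$ is the identity on $Q_1$. It maps each of the 16 unit lattice cubes of $Q_2$ isometrically onto $Q_1$. By periodicity,
$$\int_{Q_2}|Dw_L|^3=16L^3\int_{Q_1}|Du|^3 .$$
Outside $Q_2$, some coordinate of $\Phi$ vanishes, so $L\Phi\in X$. Formula (4) then gives $|Dw_L|\le CL$ there. Outside the support of $\chi$, we have $w_L=u(0)=b$.

Moreover, $w_L$ is bounded and is locally Lipschitz off a finite set. Hence $w_L-b$ belongs to $W^{1,3}(\mathbb R^4)$, has compact support in $B(0,5)$, and satisfies
$$\int_{\mathbb R^4}|Dw_L|^3\le CL^3.\tag{6}$$

**Step 2: the counterexample on $\mathbb B^4$.** For $j\ge2$, let $L_j=3^j$ and $r_j=j^{-2}L_j^{-3}$. Since $\sum_j10r_j<1$, we can place disjoint balls $B(a_j,5r_j)$ along a diameter of $B(0,\frac12)$. Define
$$U(x)=w_{L_j}\Big(\frac{x-a_j}{r_j}\Big)\ \text{ on }B(a_j,5r_j),\qquad U=b\ \text{ elsewhere}.$$
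Dilating a map on $\mathbb R^4$ by a factor $r$ multiplies its 3-energy by $r$. By (6), the $j$-th piece of $U-b$ has energy at most $Cr_jL_j^3=Cj^{-2}$. The pieces are uniformly bounded and have disjoint supports, so their sum converges in $W^{1,3}$. Thus $U\in W^{1,3}(\mathbb B^4,\mathbb S^2)$, and $U=b$ for $|x|>\frac12$.

Suppose that smooth maps $v_n:\mathbb B^4\to\mathbb S^2$ converge weakly to $U$ in $W^{1,3}(\mathbb B^4)$. On the cube $K_j=a_j+r_jQ_1$, the map $U$ is a translate of $u|_{Q_{L_j}}$ dilated by the factor $r_j/L_j$. Lemma 4 gives
$$\liminf_{n\to\infty}\int_{K_j}|Dv_n|^3\ge c\,\frac{r_j}{L_j}\,L_j^4\log L_j\ge\frac cj .$$
The cubes $K_j$ are disjoint and $\sum_j1/j=\infty$, so $\int_{\mathbb B^4}|Dv_n|^3\to\infty$. This is impossible, since weakly convergent sequences are bounded.

**Step 3: arbitrary $M$.** The map $(x,y)\mapsto(x_1,x_2,x_3,(2+x_4)y)$ embeds $\overline{\mathbb B^4}\times\mathbb S^{m-4}$ in $\mathbb R^m$. (For $m=4$, the sphere $\mathbb S^0$ consists of two points.) Using a chart, regard this product as a compact subset of the interior of $M$. On it, the metric of $M$ is comparable to the product metric. Put $\mathcal U(x,y)=U(x)$ on the product and $\mathcal U=b$ elsewhere. Then property 1 holds.

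Suppose that smooth maps $v_n:M\to\mathbb S^2$ converge weakly to $\mathcal U$ in $W^{1,3}_{\rm loc}$. By the theorems of Rellich and Fubini, after passing to a subsequence, $v_n(\cdot,y)\to U$ in $L^3(\mathbb B^4)$ for almost every $y$. By Fatou's lemma,
$$\liminf_{n\to\infty}\int_{\mathbb B^4}|D_xv_n(x,y)|^3\,dx<\infty$$
for almost every $y$. Fix a point $y$ with both properties. A subsequence of the smooth maps $v_n(\cdot,y)$ then converges weakly to $U$ in $W^{1,3}(\mathbb B^4)$. This contradicts Step 2. ∎

**Remark.** The same argument gives the theorem of [4] on $W^{1,4n-1}(M,\mathbb S^{2n})$ for $\dim M\ge4n$. Work in dimension $d=4n$, with $p=d-1$ and $q=p/(2n)$, and make the following changes.

* In Lemma 3, truncate at $R^d$ and use $\sum_R\min(s^dR^{-2},R^{d-2})\le3s^{d-1}$. This gives $k^d\log k\le6\sum_i\int\phi_i^{p/d}$.
* In Proposition 2, $F$ is a $2n$-form, $q$ replaces $3/2$, and the kernel in (2) is $|y|^{1-p}$. Convolution with this kernel maps $L^q(\mathbb R^p)$ to its dual $L^{q'}(\mathbb R^p)$, because $1/q-1/p=1-1/q$. So again $\phi_i\le CN^2$, that is, $\phi_i^{p/d}\le CN^q$.
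* In Section 3, take $f:\mathbb R^{2n}/\mathbb Z^{2n}\to\mathbb S^{2n}$ and use the weak continuity of minors of order $2n<p$. Then $\sigma$ is the sum of the volume forms of the two factors $\mathbb R^{2n}$, and again $\sigma\wedge\sigma=2\,dx$.
* In Section 4, replace the radius $5$ by $2\sqrt d+1$ and take $r_j=j^{-2}L_j^{-p}$.
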